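\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\bU}{\overline{\mathcal{U}}}
\newcommand{\SL}{\mathscr{L}}
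\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\Fsp}{\mathsf{Face}^{\mathrm{sp}}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lead}{lt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\title{The BPS decomposition theorem without good moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the BPS decomposition theorem of Hennecart and Kinjo to smooth stacks that have no good moduli space. The cochain complex of a smooth symmetric stack carries a canonical filtration whose graded pieces are the Weyl-invariant parts of finite-dimensional BPS cohomologies tensored with polynomial rings. If the stack is $\Theta$-reductive, the cohomological Hall induction turns this filtration into a direct sum decomposition. If it has a good moduli space, our BPS cohomology is intersection cohomology, and we obtain a new proof of the theorem of Hennecart and Kinjo.

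We also show that the associated spectral sequence degenerates for stacks with a suitable $\Theta$-stratification, and that no direct sum decomposition exists in general. As an application, we describe the perverse filtration of a good moduli space morphism by degree bounds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An algebraic stack whose stabilizers contain tori typically has cohomology in infinitely many degrees. The BPS decomposition, also called cohomological integrality, assembles this cohomology from finitely many finite-dimensional spaces, each tensored with the cohomology of the classifying stack of a torus.

For symmetric quivers, the statement was conjectured by Kontsevich and Soibelman \cite{KS} and proved by Efimov \cite{Ef}. Meinhardt and Reineke \cite{MR} related it to intersection cohomology, and Davison and Meinhardt \cite{DM} lifted it to sheaves. Hennecart \cite{He} treated weakly symmetric representations of reductive groups, and Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP} treated almost orthogonal stacks. Hennecart and Kinjo \cite{HK} then proved the theorem for almost symmetric stacks. Categorical counterparts appear in \cite{BPT}.

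In all these theorems the stack has a good moduli space. In \cite{BDIKP,HK} this space is needed even for the statement, since the BPS sheaf is a perverse cohomology sheaf on it. Toda's decompositions of categories on $\Theta$-stratified stacks \cite{To} likewise use good moduli spaces of the centres of the strata. The hypothesis is restrictive: it does not pass to open substacks, and it already fails for $\mathrm{T}^*\PP^1/\Gm$.

In this paper we remove it. We define BPS complexes from the stack alone and prove the BPS decomposition in filtered form. We then prove that it is a direct sum decomposition whenever the attracting correspondences that define the Hall induction are proper.

\subsection{Main results}

\begin{assumptions}\label{ass}
Throughout, $\CU$ is a connected smooth algebraic stack of finite type over $\mathbb{C}$ with quasi-compact graded points. The last condition is automatic for quotient stacks. We fix a morphism $f\colon\CU\to S$ to an algebraic space of finite type, for example a point.
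\end{assumptions}

For a lattice $\Lambda$, let $T_\Lambda$ be the torus with cocharacter lattice $\Lambda$, and let $\CU_\Lambda\subset\Map(\rmB T_\Lambda,\CU)$ be the open and closed substack of representable maps. A \emph{face} $\alpha$ is a lattice $\Lambda_\alpha$ with a connected component $\CU_\alpha$ of $\CU_{\Lambda_\alpha}$. A morphism $\alpha\to\beta$ is a split injection $\Lambda_\alpha\to\Lambda_\beta$ for which restriction sends $\CU_\beta$ to $\CU_\alpha$. These are the non-degenerate faces of \cite{BHIK}, with their natural lattices. A face $\alpha$ is \emph{special} if every morphism $\alpha\to\beta$ inducing an isomorphism $\CU_\beta\to\CU_\alpha$ is invertible. We write
\[
T_\alpha=T_{\Lambda_\alpha},\qquad F_\alpha=\Lambda_\alpha\otimes\QQ,\qquad |\alpha|=\dim F_\alpha,\qquad d_\alpha=\tfrac12(\dim\CU-\dim\CU_\alpha).
\]
Each component $\CU_\lambda$ of $\Map(\rmB\Gm,\CU)$ determines a component $\CU_\lambda^+$ of $\Map(\BA^1/\Gm,\CU)$, with maps $\gr\colon\CU^+_\lambda\to\CU_\lambda$ and $\ev\colon\CU_\lambda^+\to\CU$.

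\begin{definition}
We say that $\CU$ is
\begin{enumerate}
\item \emph{even} if $d_\alpha$ is an integer for every face $\alpha$;
\item \emph{numerically symmetric} if $\dim\CU^+_\lambda=\dim\CU^+_{-\lambda}$ for every $\lambda$;
\item \emph{$\Theta$-reductive} if $\ev\colon\CU_\lambda^+\to\CU$ is proper for every $\lambda$;
\item \emph{$\Theta$-stratified} if there are open substacks $\emptyset=\CU^0\subset\dots\subset\CU^r=\CU$ such that each $\CU^i\smallsetminus\CU^{i-1}$ is the image of a closed immersion $\ev\colon(\CU^i)^+_{\lambda_i}\to\CU^i$ whose centre $(\CU^i)_{\lambda_i}$ is $\Theta$-reductive. Here $\lambda_i=0$ is allowed.
\end{enumerate}
\end{definition}

We have $(2)\Rightarrow(1)$ and $(3)\Rightarrow(4)$. Conditions (1) and (2) pass to open substacks. Let $\sgn_\alpha$ be the cotangent sign representation of $\Aut(\alpha)$, recalled in \S\ref{ss:faces}.

\begin{theorem}\label{thm:main}
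Let $\CU$ be even. There are canonical \emph{bounded} complexes of mixed Hodge modules $\BPS_\alpha$ on $S$, indexed by the special faces, and a canonical sequence
\[
0=P_{-1}\to P_0\to P_1\to\dots\to f_*\QQ_\CU .
\]
The complex $\BPS_\alpha$ depends only on $\CU_\alpha\to S$ and carries an action of $\Aut(\alpha)$. They have the following properties.
\begin{enumerate}
\item The cofibre of $P_n\to f_*\QQ_\CU$ lies in degrees $\geq n-C$ for a constant $C$, and
\[
\cofib(P_{n-1}\to P_n)\cong\bigoplus_{\substack{\alpha\in\Fsp(\CU),\ j\geq0\\ |\alpha|+2j=n}}\bigl(\BPS_\alpha\otimes\rmH^{2j}(\rmB T_\alpha)[-2j]\otimes\sgn_\alpha\bigr)^{\Aut(\alpha)}\otimes\SL^{d_\alpha}.
\]
\item If $\CU$ is numerically symmetric and $\Theta$-reductive, then the cohomological Hall induction gives an isomorphism
\begin{equation}\label{eq:main}
\bigoplus_{\alpha\in\Fsp(\CU)}\bigl(\BPS_\alpha\otimes\rmH^*(\rmB T_\alpha)\otimes\sgn_\alpha\bigr)^{\Aut(\alpha)}\otimes\SL^{d_\alpha}\cong f_*\QQ_\CU .
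\end{equation}
\item Suppose that $\CU$ is numerically symmetric with affine diagonal, and that $f$ is a good moduli space morphism. Let $U_\alpha$ be the good moduli space of $\CU_\alpha$, with its finite map $g_\alpha\colon U_\alpha\to S$. Then \textup{(2)} applies, and
\[
\BPS_\alpha\cong g_{\alpha,*}\IC^\circ_{U_\alpha}\otimes\SL^{(\dim\CU_\alpha+|\alpha|)/2},\qquad P_n\cong{}^{\mathrm p}\tau_{\leq\dim\CU+n}\,f_*\QQ_\CU .
\]
Here $\IC^\circ_{U_\alpha}$ is the intersection complex if a general closed point of $\CU_\alpha$ has stabilizer of dimension $|\alpha|$, and zero otherwise.
\end{enumerate}
\end{theorem}

The almost symmetric stacks of \cite{HK} are numerically symmetric. For them, (2) and (3) give \cite[Theorem~1.3]{HK} after a twist by $\SL^{-\dim\CU/2}$. Our proof does not use that theorem. Part (2) also applies, for instance, to numerically symmetric quotients of smooth affine varieties by the product of a reductive group and a unipotent group.

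In general the filtration in (1) cannot be replaced by a direct sum, even for a symmetric open substack of $\BA^3/\Gm$, and evenness cannot be dropped. See Examples~\ref{ex:nonsplit} and~\ref{ex:odd}.

On cohomology, the conclusion of (2) extends to a wider class of stacks and becomes explicit. For $c\in\rmH^*(\CU)$ and a face $\beta$, let
\[
c_\beta\in\rmH^*(\CU_\beta)\otimes\QQ[F_\beta]
\]
be the pullback of $c$ along the tautological map $\rmB T_\beta\times\CU_\beta\to\CU$. Let $\deg_\beta c$ be its degree as a polynomial on $F_\beta$. For $n\geq0$ put
\[
Q_n(\CU)=\bigl\{c\in\rmH^*(\CU)\ \big|\ \deg_\beta c\leq d_\beta+\tfrac12(n-|\beta|)\text{ for every face }\beta\bigr\}.
\]

\begin{theorem}\label{thm:strat}
Let $\CU$ be numerically symmetric and $\Theta$-stratified. Then $\rmH^*(S,P_n)\to\rmH^*(\CU)$ is injective with image $Q_n(\CU)$. Hence there is a canonical isomorphism
\[
\gr^Q\,\rmH^*(\CU)\cong\bigoplus_{\alpha\in\Fsp(\CU)}\bigl(\rmH^*(S,\BPS_\alpha)\otimes\rmH^*(\rmB T_\alpha)\otimes\sgn_\alpha\bigr)^{\Aut(\alpha)}\otimes\SL^{d_\alpha},
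\]
in which the spaces $\rmH^*(S,\BPS_\alpha)$ are finite-dimensional.
\end{theorem}

The Kempf--Ness stratification shows that $X/G$ is $\Theta$-stratified if $G$ is reductive and $X$ is smooth and equivariantly projective over an affine variety. So Theorem~\ref{thm:strat} covers every symplectic action of a reductive group on a projective symplectic resolution of an affine variety.

The proof starts from the observation that, for a polynomial on $F_\beta$, the degree bounds above are pole conditions on a wonderful compactification of $F_\beta$. We construct $P_n$ from the coherent cohomology of the resulting line bundles. Part (1) then reduces to the vanishing of $\rmH^*(\PP^{r-1},\CO(-r/2))$ for even $r>0$.

Several ingredients have precedents. Kiem \cite{Kiem} cut out the intersection cohomology of weakly balanced GIT quotients by degree bounds in equivariant cohomology. Similar bounds define the stable envelopes of \cite{MO}, whose triangular construction we imitate in \S\ref{ss:strat}, and the slope filtrations of shuffle algebras \cite{Ne}, where leading terms are used as in \S\ref{ss:lt}. For representations of tori they define zonotopal spaces \cite{AP}, which are related to compactifications of vector spaces in \cite{CP}. Our passage from tori to stacks is modelled on \cite{Gr} and \cite{GH}. Lemma~\ref{lem:hall} is the leading part of a Mackey formula; compare \cite{BH}.

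\subsection{Notations and conventions}
\begin{enumerate}
\item Stacks are quasi-separated, with separated inertia and affine stabilizers. The tangent complex of $\CX$ is $\TT_\CX$.
\item Coefficients are rational. We use the stable $\infty$-categories of mixed Hodge modules of \cite{Tu}, and all limits are homotopy limits. We put $\SL=\QQ(-1)[-2]$. Intersection complexes are normalized as in \cite{HK}.
\item For a stack $\CX$ over $S$, $K(\CX)$ is the direct image of $\QQ_\CX$ on $S$. We put $K_\alpha=K(\CU_\alpha)$.
\item $\QQ[F]_j$ is the space of homogeneous polynomials of degree $j$ on $F$. Graded vector spaces act on complexes by letting a line in degree $j$ act as $\SL^j$. Thus $\QQ[F_\alpha]$ acts as $\rmH^*(\rmB T_\alpha)$. The zero polynomial has degree $-\infty$.
\item Sums over faces run over isomorphism classes.
\end{enumerate}

\section{BPS complexes and the cohomological PBW map}

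From now on $\CU$ is even.

\subsection{Faces}\label{ss:faces}

We use the following facts from \cite[\S1]{HL} and \cite[\S\S4--6]{BHIK}; see also the summary in \cite[\S2.1]{BH}.
\begin{itemize}
\item Each face $\alpha$ has a morphism $\alpha\to\alpha^{\mathrm{sp}}$ that is initial among morphisms to special faces, and $\CU_{\alpha^{\mathrm{sp}}}\cong\CU_\alpha$. In particular $\alpha_0=0^{\mathrm{sp}}$ is an initial special face, with $\CU_{\alpha_0}=\CU$.
\item The category $\Fsp(\CU)$ of special faces is equivalent to a finite category. The special faces of $\CU_\alpha$ are the morphisms $\alpha\to\beta$ with $\beta$ special, and the associated stack is $\CU_\beta$.
\item The map $\gr$ is an $\BA^1$-deformation retraction onto the split filtrations. If $\CU_\lambda=\CU$, then $\CU^+_\lambda=\CU$. Call $\lambda\in\Lambda_\alpha$ \emph{generic} if $\CU_\alpha\to\CU_\lambda$ is an isomorphism. Generic elements exist in every chamber of the cotangent arrangement.
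\item The stacks $\CU_\alpha$ and $\CU_\lambda^+$ are smooth. On $\CU_\alpha$ there is a weight decomposition $\TT_\CU=\bigoplus_\chi\TT_\CU^\chi$, and $\TT_{\CU_\alpha}=\TT^0_\CU$. Along the split filtrations, $\TT_{\CU_\lambda^+}$ is the part of $\TT_\CU$ of weight $\geq0$.
\end{itemize}

For a hyperplane $H\subset F_\alpha$, choose a primitive integral equation $\chi_H$. Let $m_H^+$ and $m_H^-$ be the sums of $\rk\TT_\CU^\chi$ over the positive and the negative multiples $\chi$ of $\chi_H$, and put $m_H=(m_H^++m_H^-)/2$. Every subspace $F\subset F_\alpha$ defines a face, and
\begin{equation}\label{eq:d}
d_F=\sum_{H\not\supset F}m_H .
\end{equation}
In particular $m_H=d_\alpha-d_H$ is an integer, possibly negative. The rational function
\[
\kappa_\alpha=\prod_H\chi_H^{m_H}
\]
has degree $d_\alpha$. The group $\Aut(\alpha)$ acts on it by a sign character, which is $\sgn_\alpha$.

Numerical symmetry says that $\sum_H\operatorname{sign}(\chi_H(\lambda))(m_H^+-m_H^-)=0$ for all $\lambda$. By crossing one hyperplane at a time, we see that it is equivalent to $m_H^+=m_H^-$ for all $\alpha$ and $H$.

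\subsection{Equivariant parameters and rigidification}\label{ss:rig}

A dense open substack of $\CU_\alpha$ is a quotient stack \cite[Proposition~2.6]{HR}, so it has a vector bundle on which $T_\alpha$ acts faithfully. The determinants of its weight components extend to line bundles on the smooth stack $\CU_\alpha$, and their weights span $F_\alpha^*$. So $\CU_\alpha$ has a global equivariant parameter: Chern classes give a ring map $\QQ[F_\alpha]\to\rmH^*(\CU_\alpha)$ which is a section of the restriction to $\rmB T_\alpha$.

Let $\bU_\alpha=\CU_\alpha/\rmB T_\alpha$ be the rigidification. By the Leray--Hirsch theorem,
\begin{equation}\label{eq:LH}
K_\alpha\cong K(\bU_\alpha)\otimes\QQ[F_\alpha].
\end{equation}
In particular, $\rmH^*(\bU_\alpha)$ is the subspace of classes $b\in\rmH^*(\CU_\alpha)$ with $\deg_\alpha b\leq0$.

The stack of $\Lambda$-graded points of $\CU_\alpha$ is a torsor over that of $\bU_\alpha$ under $\Hom(\Lambda,\Lambda_\alpha)\times\rmB T_\alpha$. The same holds for filtrations, with $\Lambda=\mathbb{Z}$. The discrete factor permutes the connected components freely, as the weights of the line bundles above show. Hence the faces of $\bU_\alpha$ correspond to the morphisms $\alpha\to\beta$. We denote them by $\beta/\alpha$. They satisfy
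\[
F_{\beta/\alpha}=F_\beta/F_\alpha,\qquad(\bU_\alpha)_{\beta/\alpha}=\CU_\beta/\rmB T_\alpha,\qquad d_{\beta/\alpha}=d_\beta-d_\alpha,
\]
and $\beta/\alpha$ is special exactly when $\beta$ is. Thus $\CU_\alpha$ and $\bU_\alpha$ inherit Assumptions~\ref{ass}, evenness and numerical symmetry from $\CU$.

They also inherit the properties of being $\Theta$-reductive and $\Theta$-stratified. Indeed, the filtrations of a point of $\CU_\alpha$ form the $T_\alpha$-fixed locus among the filtrations of its image in $\CU$, and the maps $\ev$ for $\bU_\alpha$ are the quotients by $\rmB T_\alpha$ of those for $\CU_\alpha$.

\subsection{Coefficient systems}

Let $\mathsf{C}$ be the graded linear category whose objects are the special faces, with
\[
\mathsf{C}(\alpha,\beta)=\bigoplus_{g\colon\alpha\to\beta}\Sym F_\beta,\qquad (g,\partial)\circ(g',\partial')=(gg',\partial\cdot g(\partial')),
\]
where $F_\beta$ has degree $-1$. A \emph{coefficient system} is a contravariant graded $\mathsf{C}$-module. It consists of graded $\Sym F_\beta$-modules $M(\beta)$ with compatible restriction maps. The basic examples are
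\[
I_\alpha(\beta)=\bigoplus_{\alpha\to\beta}\QQ[F_\beta],
\]
where vectors act by differentiation. In particular $I_{\alpha_0}(\beta)=\QQ[F_\beta]$.

The system $I_\alpha$ is the graded dual of $\mathsf{C}(\alpha,-)$. So for a complex $M$ and a finite-dimensional graded vector space $V$, morphisms in the derived category are given by
\begin{equation}\label{eq:yoneda}
\Hom(M,I_\alpha\otimes V)=\Hom(\rmH^0M(\alpha),V).
\end{equation}
Thus the $I_\alpha$ are injective, and $\alpha\mapsto I_\alpha$ is a full embedding of $\mathsf{C}$. Let $\mathsf{D}(\CU)$ be the thick subcategory of the derived $\infty$-category generated by the $I_\alpha\otimes V$. Let
\[
t^i_\beta\colon I_{\alpha_0}\to I_\beta\otimes\QQ[F_\beta]_i
\]
correspond under \eqref{eq:yoneda} to the projection $\QQ[F_\beta]\to\QQ[F_\beta]_i$. Finally, for a special face $\alpha$ and a coefficient system $M$ on $\bU_\alpha$, put
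\[
(\iota_\alpha M)(\beta)=\bigoplus_{\alpha\to\beta}M(\beta/\alpha).
\]

\begin{proposition}\label{prop:Phi}
There is a canonical exact functor $\Phi=\Phi_\CU$ from $\mathsf{D}(\CU)$ to bounded below complexes of mixed Hodge modules on $S$. It commutes with tensoring by finite-dimensional graded vector spaces and with direct images in $S$, and it has the following properties.
\begin{enumerate}
\item $\Phi(I_\alpha)=K_\alpha$, functorially in $\alpha$. The map $\Phi(t_\beta^i)$ is the $i$-th component of pullback along $\rmB T_\beta\times\CU_\beta\to\CU$.
\item $\iota_\alpha$ maps $\mathsf{D}(\bU_\alpha)$ to $\mathsf{D}(\CU)$, and $\Phi_\CU\circ\iota_\alpha\cong\Phi_{\bU_\alpha}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The stacks
\[
\mathcal{H}(\alpha,\beta)=\coprod_{\alpha\to\beta}\rmB T_\beta\subset\Map(\rmB T_\alpha,\rmB T_\beta)
\]
form a category enriched in stacks. Precomposition makes $\alpha\mapsto\CU_\alpha\subset\Map(\rmB T_\alpha,\CU)$ an enriched presheaf on it, with values in stacks over $S$. By the K\"unneth formula, the homology complexes of the $\mathcal{H}(\alpha,\beta)$ form a category enriched in Hodge complexes, and $\alpha\mapsto K_\alpha$ is a covariant enriched functor on this category.

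We claim that this category is $\mathsf{C}$. The lowest truncation of the reduced cohomology of $\rmB T_\Lambda$ is $\Lambda^\vee\otimes\SL$. It gives an equivalence of commutative algebras
\[
\Sym(\Lambda^\vee\otimes\SL)\to\RG(\rmB T_\Lambda),
\]
functorial in $\Lambda$. Both sides take direct sums to coproducts of commutative algebras, so this is an equivalence of symmetric monoidal functors on lattices. The category $\mathcal{H}$ is obtained by applying $\Lambda\mapsto\rmB T_\Lambda$ to lattices and lattice maps, composition being induced by the maps $\Lambda_\gamma\oplus\Lambda_\beta\to\Lambda_\gamma$. The claim follows.

Since $\mathsf{D}(\CU)$ is the idempotent complete stable envelope of the graded category $\mathsf{C}$, the functor $\alpha\mapsto K_\alpha$ extends uniquely to it. Property (1) holds by construction.

For (2), the algebraic Poincar\'e lemma identifies $\iota_\alpha I_{\gamma/\alpha}$ with the finite Koszul complex $\mathrm{RHom}_{\Sym F_\alpha}(\QQ,I_\gamma)$. Its image under $\Phi$ is $\mathrm{RHom}_{\Sym F_\alpha}(\QQ,K_\gamma)$. The bar resolution computes this as the totalization of $K(\rmB T_\alpha^{\bullet}\times\CU_\gamma)$, which is $K(\CU_\gamma/\rmB T_\alpha)$ by descent. These identifications are natural in $\gamma$ as enriched functors, because the category $\mathcal{H}$ of $\bU_\alpha$ and its presheaf are the quotients of those of $\CU_\alpha$ by $\rmB T_\alpha$.
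\end{proof}

The following finiteness statement will be proved in \S\ref{s:bound}.

\begin{theorem}\label{thm:bound}
If a complex $M$ of coefficient systems has finite-dimensional total cohomology at each special face, then $M\in\mathsf{D}(\CU)$ and $\Phi(M)$ is bounded.
\end{theorem}

\subsection{BPS complexes}\label{ss:bps}

Let $E$ be a $\QQ$-vector space with a finite family of subspaces that contains $0$ and $E$ and is closed under intersection. The wonderful model $W(E)$ is obtained from $\PP(E)$ by blowing up the strict transforms of the $\PP(F)$, for $F\neq0,E$ in the family, in order of increasing dimension. We recall its properties from \cite{DCP}.
\begin{enumerate}
\item[(W1)] The linear projections extend to a closed embedding $W(E)\to\prod_{G\neq E}\PP(E/G)$. Let $D_F$ be the total transform of the exceptional divisor over $\PP(F)$. The inverse image of $\PP(G)$ is the divisor $\sum_{0\neq F\subset G}D_F$.
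\item[(W2)] The $D_F$ form a simple normal crossings divisor. A collection of them meets exactly when it is indexed by a chain $F_1\subset\dots\subset F_k$. The intersection is then $W(F_1)\times W(F_2/F_1)\times\dots\times W(E/F_k)$.
\item[(W3)] On $D_F=W(F)\times W(E/F)$, the map to $\PP(E/G)$ is the projection from the second factor if $F\subset G$. Otherwise it is the projection from the first factor to $\PP(F/F\cap G)$.
\end{enumerate}

For a special face $\beta$, let $\CA_\beta$ be the finite set of subspaces of $F_\beta$ that define special faces. By the universal property of $\alpha^{\mathrm{sp}}$, it is closed under intersection. It contains every hyperplane $H$ with $m_H\neq0$, because $\CU_H=\CU_\beta$ when $H$ is not special.

Let $Y_\beta=W(E)$ for $E=F_\beta\oplus\QQ$ and the family $\CA_\beta\cup\{0,E\}$. This is a compactification of the affine space $F_\beta$, with boundary divisors $D_F$ for $0\neq F\in\CA_\beta$. For $n\geq0$ define
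\[
a_n(F)=d_F+\Bigl\lfloor\frac{n-\dim F}{2}\Bigr\rfloor,\qquad L_n=\CO_{Y_\beta}\Bigl(\sum_{F}a_n(F)D_F\Bigr),\qquad M_n(\beta)=\RG(Y_\beta,L_n).
\]

Translations and dilations of $F_\beta$ extend to $Y_\beta$ and preserve each $D_F$. By (W1), a morphism $\alpha\to\beta$ induces a map $Y_\alpha\to Y_\beta$, under which $D_F$ pulls back to $D_F$ if $F\subset F_\alpha$, and to zero otherwise. So $L_n$ pulls back to $L_n$. Computing $\RG$ by Godement resolutions for the topology of dilation-invariant Zariski open sets, we obtain complexes of coefficient systems
\[
M_0\to M_1\to\cdots,\qquad\operatorname{colim}_nM_n\cong I_{\alpha_0}.
\]
Theorem~\ref{thm:bound} applies to each $M_n$, since the $Y_\beta$ are projective.

\begin{definition}
We put $P_n=P_n(\CU)=\Phi(M_n)$. For a special face $\alpha$, we put
\[
\BPS_\alpha=P_0(\bU_\alpha)=\Phi(\iota_\alpha M_0),
\]
where the last $M_0$ is the complex attached to $\bU_\alpha$.
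\end{definition}

These complexes are bounded by Theorem~\ref{thm:bound}. The group $\Aut(\alpha)$ acts on $\iota_\alpha M_0$ by permuting the summands. The equivariant map $\iota_\alpha M_0\to\iota_\alpha I_0\to I_\alpha$ induces an equivariant map
\begin{equation}\label{eq:bpsmap}
\BPS_\alpha\to K(\bU_\alpha)\to K_\alpha .
\end{equation}

\subsection{Cohomological PBW map}

Suppose that $\CU$ is numerically symmetric and that $\lambda\in\Lambda_\alpha$ is generic. Then $\dim\CU-\dim\CU_\lambda^+=d_\alpha$. If $\ev\colon\CU_\lambda^+\to\CU$ is proper, we have the cohomological Hall induction
\[
\Ind_\lambda=\ev_*\gr^*\colon K_\alpha\otimes\SL^{d_\alpha}\to K(\CU).
\]
If $\CU$ is $\Theta$-reductive, choose a generic $\lambda$ and an equivariant parameter for each special face. Apply \eqref{eq:bpsmap}, multiply by $\QQ[F_\alpha]$ through the parameter, and apply $\Ind_\lambda$. This defines the \emph{cohomological PBW map} $\Psi$ from left to right in \eqref{eq:main}. We will prove that $\Psi$ is an isomorphism for all choices.

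\section{Proof of the filtered BPS decomposition}

\begin{proposition}\label{prop:local}
Put $M_{-1}=0$. For $n\geq0$ there is an isomorphism
\[
\cofib(M_{n-1}\to M_n)\cong\bigoplus_{\substack{\alpha\in\Fsp(\CU),\ j\geq 0\\|\alpha|+2j=n}}\bigl(\iota_\alpha M_0\otimes\kappa_\alpha\QQ[F_\alpha]_j\bigr)^{\Aut(\alpha)}.
\]
\end{proposition}

\begin{proof}
We first record how line bundles restrict to the boundary of a wonderful model $W(E)$. For an integer-valued function $a$ on the family of subspaces, put
\[
\CO(a)=\CO_{\PP(E)}\bigl(a(E)-a(0)\bigr)\otimes\CO\Bigl(\sum_{F\neq0,E}\bigl(a(F)-a(E)\bigr)D_F\Bigr).
\]
Its local sections are homogeneous rational functions on $E$. Then
\begin{equation}\label{eq:restrict}
\CO(a)|_{D_F}\cong\CO_{W(F)}(a)\boxtimes\CO_{W(E/F)}(a),\qquad\phi\mapsto\lim_{t\to\infty}t^{a(0)-a(F)}\phi(tv+e),
\end{equation}
where $v\in F$ and $e\in E/F$. Indeed, the assertion is multiplicative in $a$ and trivial for constant $a$. So it suffices to treat the function equal to $0$ on the subspaces of some $G\neq E$ and to $1$ elsewhere. For this function, $\CO(a)$ is the pullback of $\CO_{\PP(E/G)}(1)$ by (W1), and the assertion is (W3).

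On $Y_\beta$ we have $L_n=\CO(a_n)$, if we set $a_n(0)=a_n(E)=0$. The value at $E$ is immaterial, since the last coordinate trivializes $\CO_{\PP(E/F_\beta)}(1)$.

Let $n\geq1$. The quotient $L_n/L_{n-1}$ is the restriction of $L_n$ to the union of the $D_F$ with $\dim F\equiv n\pmod2$. We compute its cohomology using the resolution by intersections of these divisors.

Consider a factor $W(F/F')$ of such an intersection, where $F\in\CA_\beta$ and $\dim F\equiv n$, and where either $F'=0$ or $\dim F'\equiv n$. Write $a_n=d+b$, where $d$ is the function $G\mapsto d_G$. By \eqref{eq:d} and (W1), the bundle $\CO(d)$ on this factor is trivialized by
\[
\prod_{F'\subset H\subset F}\chi_H^{m_H},
\]
where $H$ runs over hyperplanes of $F$. In $\CO(b)$, the divisor over a centre of codimension $c\geq1$ has coefficient $\lfloor c/2\rfloor$, which lies between $0$ and $c-1$. For a blow-up $\pi$ along a smooth centre of codimension $c$, with exceptional divisor $D$, we have $\mathrm{R}\pi_*\CO(kD)=\CO$ for $0\leq k\leq c-1$. Therefore
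\[
\RG\bigl(W(F/F'),\CO(b)\bigr)=\RG\bigl(\PP(F/F'),\CO(b(F)-b(F'))\bigr).
\]

If $F'\neq0$, then $r=\dim F/F'$ is even and positive, and the right side is $\RG(\PP^{r-1},\CO(-r/2))=0$. By (W2), \eqref{eq:restrict} and the K\"unneth formula, intersections of two or more divisors contribute nothing.

If $F'=0$, the degree is $j=(n-\dim F)/2>-\dim F$. So the right side is $\QQ[F]_j$, which is zero for $j<0$. On the other factor $W(E/F)$ of $D_F$ we have
\[
a_n(G)-a_n(F)=d_G-d_F+\lfloor-\dim(G/F)/2\rfloor,
\]
so the line bundle there is $L_0$ for the face $\beta/F$. We conclude that
\[
\RG(Y_\beta,L_n/L_{n-1})\cong\bigoplus_{\substack{0\neq F\in\CA_\beta\\ \dim F+2j=n}}M_0(\beta/F)\otimes\kappa_F\QQ[F]_j .
\]
The explicit formula \eqref{eq:restrict} commutes with translations, dilations and restriction to subfaces. So this is an isomorphism in the derived category of coefficient systems. The group $\Aut(\alpha)$ acts freely on the morphisms $\alpha\to\beta$, and the orbits are the $F\in\CA_\beta$ isomorphic to $\alpha$. This proves the case $n\geq1$.

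For $n=0$ there is nothing to prove if $\alpha_0=0$. Otherwise put $c=|\alpha_0|>0$; we must show that $M_0=0$. All members of $\CA_\beta$ contain $F_{\alpha_0}$, so $Y_\beta$ is a $\PP^c$-bundle over $Y_{\beta/\alpha_0}$. The divisor $D_{F_{\alpha_0}}$ is a relative hyperplane, and the other boundary divisors are pulled back from the base. Since $d_{\alpha_0}=0$, the bundle $L_0$ has degree $-\lceil c/2\rceil\in[-c,-1]$ on the fibres. Hence it has no cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Applying $\Phi$ to Proposition~\ref{prop:local} gives the graded pieces, because $\kappa_\alpha$ has degree $d_\alpha$ and spans $\sgn_\alpha$.

The proposition also shows that the cohomology of $\cofib(M_n\to I_{\alpha_0})$ lies in non-negative cohomological degrees and in polynomial degrees $\geq(n-C)/2$, for a constant $C$. Its minimal injective resolution is finite, lies in non-negative cohomological degrees, and consists of summands of objects $I_\beta\otimes V$ with $V$ in degrees $\geq(n-C)/2$. So its image under $\Phi$ lies in degrees $\geq n-C$.
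\end{proof}

We will need to know how the graded pieces are related to restriction maps.

\begin{lemma}\label{lem:compat}
Let $\beta\neq0$ be special. The composite
\[
P_n\to K(\CU)\xrightarrow{\Phi(t^i_\beta)}K_\beta\otimes\QQ[F_\beta]_i
\]
vanishes for $i>d_\beta+(n-|\beta|)/2$. If $n=|\beta|+2j\geq1$ and $i=d_\beta+j$, it agrees with the composite
\[
P_n\to\BPS_\beta\otimes\kappa_\beta\QQ[F_\beta]_j\to K_\beta\otimes\kappa_\beta\QQ[F_\beta]_j,
\]
when both spaces of functions are viewed inside $\QQ(F_\beta)$.
\end{lemma}

\begin{proof}
All these maps come from morphisms $M_n\to I_\beta\otimes V$. By \eqref{eq:yoneda}, we may check the assertions on $\rmH^0(Y_\beta,L_n)$. This is a space of polynomials of degree at most $a_n(F_\beta)$, and restriction to $D_{F_\beta}$ takes the homogeneous part of that degree.
\end{proof}

\section{Cohomological bounds for BPS complexes}\label{s:bound}

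We now prove Theorem~\ref{thm:bound}. Boundedness can be tested on the underlying complexes of sheaves on $S(\mathbb{C})$, where arbitrary limits exist. For a smooth stack $\CX$ of finite type with a map to $S$, put
\[
R(\CX)=\fib\Bigl(K(\CX)\to\lim_{\Lambda\neq0}K(\CX_\Lambda)\Bigr).
\]
The limit is over non-zero lattices and split injections; equivalently, it is a limit over the non-zero faces of $\CX$. This construction is contravariant for representable morphisms. It satisfies Mayer--Vietoris for open covers and is invariant under passing to a vector bundle, because open covers and vector bundles on $\CX$ induce open covers and vector bundles on each $\CX_\Lambda$.

\begin{lemma}\label{lem:R}
The complex $R(\CX)$ is bounded.
\end{lemma}

\begin{proof}
Suppose first that $\CX$ is a gerbe over a scheme, banded by a constant diagonalizable group $D$. The limit is then that of the constant diagram $K(\CX)$ over the poset of non-trivial subtori of $D$. If $\dim D>0$, this poset has a largest element, and $R(\CX)=0$. Otherwise $\CX$ is Deligne--Mumford, and $R(\CX)=K(\CX)$ is bounded.

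Next let $\CZ\subset\CX$ be a smooth closed substack with normal bundle $N$. We claim that
\begin{equation}\label{eq:thom}
\fib\bigl(R(\CX)\to R(\CX\smallsetminus\CZ)\bigr)\cong\fib\bigl(R(N)\to R(N\smallsetminus\CZ)\bigr).
\end{equation}
Let $\mathcal{D}\to\BA^1$ be the deformation to the normal bundle. For each $\Lambda$, the pair $(\mathcal{D}_\Lambda,\CZ_\Lambda\times\BA^1)$ is smooth over $\BA^1$. Its fibres at $1$ and $0$ are $(\CX_\Lambda,\CZ_\Lambda)$ and $(N_\Lambda,\CZ_\Lambda)$. By the Thom isomorphism, restriction to either fibre is an isomorphism on direct images with supports. Restriction is functorial in $\Lambda$, which proves \eqref{eq:thom}.

The stack $\CX$ has a finite stratification by smooth quotient stacks \cite[Proposition~2.6]{HR}. By \eqref{eq:thom} we may therefore assume that $\CX=X/\mathrm{GL}_r$ for a smooth algebraic space $X$. Let $T$ be the diagonal torus. Then $\CX_\Lambda$ is the disjoint union of the $X^\phi/L_\phi$, where $\phi$ runs over embeddings $T_\Lambda\to T$ modulo $\mathfrak{S}_r$ and $L_\phi$ is the centralizer of $\phi$. The splitting principle for the groups $L_\phi$ gives $R(\CX)=R(X/T)^{\mathfrak{S}_r}$. So we may assume that $\CX=X/T$.

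By the generic slice theorem \cite[Proposition~4.10]{Th}, $X/T$ has a finite stratification by stacks $Z\times\rmB D$, with $Z$ a smooth scheme and $D\subset T$. After refining it, each normal bundle has the form $Z\times V/D$, with $V$ a sum of characters. Cover $V\smallsetminus0$ by the complements of the coordinate hyperplanes. The resulting intersections are vector bundles over the stacks $Z\times\Gm^I/D$, which are gerbes of the kind treated at the start. The lemma follows from Mayer--Vietoris and \eqref{eq:thom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
When the zero face is special, let $\delta$ be the coefficient system equal to $\QQ$ at $0$ and to zero elsewhere.

A finite-dimensional coefficient system has a finite filtration whose pieces are concentrated at one face $\alpha$ and in one degree. Such a piece is a representation of the finite group $\Aut(\alpha)$. Hence it is a summand of some $\iota_\alpha\delta\otimes V$. By Proposition~\ref{prop:Phi}(2), it is enough to treat $\delta$ itself.

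We have
\[
\delta\cong\fib\Bigl(I_0\to\lim_{0\neq\alpha\in\Fsp(\CU)}I_\alpha\Bigr).
\]
Indeed, at $\beta$ the limit is that of the constant diagram $\QQ[F_\beta]$ over the poset $\CA_\beta\smallsetminus\{0\}$. This poset has a largest element if $\beta\neq0$, and it is empty if $\beta=0$.

The indexing category is finite and all its endomorphisms are invertible, so its constant rational diagram has a finite projective resolution. The limit is thus built by finitely many fibres and retracts. It follows that $\delta\in\mathsf{D}(\CU)$ and that
\[
\Phi(\delta)=\fib\Bigl(K(\CU)\to\lim_{0\neq\alpha\in\Fsp(\CU)}K_\alpha\Bigr).
\]
The functor $\alpha\mapsto\alpha^{\mathrm{sp}}$ is a left adjoint, and $K_\alpha\cong K_{\alpha^{\mathrm{sp}}}$. So the last limit may be taken over all non-zero faces. Thus $\Phi(\delta)=R(\CU)$, and Lemma~\ref{lem:R} applies.
\end{proof}

\section{BPS decomposition for $\Theta$-reductive and $\Theta$-stratified stacks}

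In this section $\CU$ is numerically symmetric.

\subsection{Leading terms}\label{ss:lt}

The condition defining $Q_n(\CU)$ at $\beta^{\mathrm{sp}}$ implies the condition at $\beta$. So only the finitely many special faces matter, and $\bigcup_nQ_n(\CU)=\rmH^*(\CU)$.

For a face $\beta$, let $B_\beta\subset\rmH^*(\CU_\beta)$ consist of the classes $b$ such that
\begin{equation}\label{eq:B}
\deg_\gamma b\leq d_\gamma-d_\beta-\tfrac12(|\gamma|-|\beta|)\qquad\text{for every morphism }\beta\to\gamma .
\end{equation}
By \eqref{eq:LH}, $B_\beta=Q_0(\bU_\beta)$. Taking $\gamma=\beta^{\mathrm{sp}}$ shows that $B_\beta=0$ unless $\beta$ is special. For $n\geq1$ put
\[
G_n(\CU)=\bigoplus_{\substack{\beta\neq0,\ j\geq0\\|\beta|+2j=n}}\bigl(B_\beta\otimes\kappa_\beta\QQ[F_\beta]_j\bigr)^{\Aut(\beta)}.
\]
For $c\in Q_n(\CU)$ and a face $\beta\neq0$ with $n=|\beta|+2j$, $j\in\mathbb{Z}$, let $\lead_\beta c$ be the part of $c_\beta$ of degree $d_\beta+j$.

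\begin{lemma}
For $n\geq1$, the maps $\lead_\beta$ define a map $\lead\colon Q_n(\CU)\to G_n(\CU)$ with kernel $Q_{n-1}(\CU)$.
\end{lemma}

\begin{proof}
For a morphism $\beta\to\gamma$, $v\in F_\beta$ and $w\in F_\gamma$, multiplication in the tori gives
\begin{equation}\label{eq:coassoc}
(c_\beta(v))_\gamma(w)=c_\gamma(v+w).
\end{equation}
So every coefficient $b$ of $\lead_\beta c$ satisfies $\deg_\gamma b\leq\deg_\gamma c-d_\beta-j$, which implies \eqref{eq:B}.

Now let $H\subset F_\beta$ be a hyperplane. We have $\deg_Hc\leq d_H+j=d_\beta+j-m_H$, since degrees are integers. By \eqref{eq:coassoc}, the polynomial $c_\beta(v+w)$ has degree at most $d_\beta+j-m_H$ in $v\in H$. So its homogeneous part of degree $d_\beta+j$ vanishes to order at least $m_H$ along $H$. Hence $\lead_\beta(c)/\kappa_\beta$ is a homogeneous polynomial of degree $j$, and it is zero if $j<0$.

Invariance under $\Aut(\beta)$ and the description of the kernel follow from the definitions.
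\end{proof}

Call $\CU$ \emph{full} if $\lead\colon Q_n(\CU)\to G_n(\CU)$ is surjective for all $n\geq1$.

\begin{proposition}\label{prop:compare}
Let $S'\subset S$ be open, and let a prime denote restriction over $S'$. Suppose that $\CU'$ and all $\bU'_\beta$ are full or empty. Then $\rmH^*(S',P_n)\to\rmH^*(\CU')$ is injective with image $Q_n(\CU')$, and $\rmH^*(S',\BPS_\beta)=Q_0(\bU'_\beta)$ for every special face $\beta$.
\end{proposition}

\begin{proof}
Since the $\CU_\beta$ are irreducible, the faces of $\CU'$ are the faces $\beta$ of $\CU$ with $\CU'_\beta\neq\emptyset$.

We use induction on the maximal dimension of a face. For special $\beta\neq0$, the inductive hypothesis for $\bU_\beta$ gives $\rmH^*(S',\BPS_\beta)=Q_0(\bU'_\beta)$. So Theorem~\ref{thm:main}(1) gives, for $n\geq1$, a long exact sequence
\[
\cdots\to\rmH^*(S',P_{n-1})\to\rmH^*(S',P_n)\to G_n(\CU')\to\cdots .
\]
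By Lemma~\ref{lem:compat}, the image of $\rmH^*(S',P_n)$ in $\rmH^*(\CU')$ lies in $Q_n(\CU')$, and the map to $G_n(\CU')$ is given by $\lead$.

Let $c\in Q_n(\CU')$. It lifts to $\rmH^*(S',P_N)$ for some $N\geq n$. If $N>n$, its leading term in $G_N(\CU')$ is zero, so it lifts to $\rmH^*(S',P_{N-1})$. Hence $\rmH^*(S',P_n)$ maps onto $Q_n(\CU')$.

By fullness, $\rmH^*(S',P_n)$ then maps onto $G_n(\CU')$ for $n\geq1$. So all connecting maps vanish, and all the maps $\rmH^*(S',P_{n-1})\to\rmH^*(S',P_n)$ are injective. This proves the first assertion. Its case $n=0$ gives the second for $\beta=0$.
\end{proof}

\subsection{Leading terms of the Hall induction}

\begin{lemma}\label{lem:hall}
Let $\alpha$ be special, let $\lambda\in\Lambda_\alpha$ be generic, and suppose that $\ev\colon\CU_\lambda^+\to\CU$ is proper. Then $\Ind_\lambda$ maps $Q_n(\CU_\alpha)$ to $Q_n(\CU)$, and
\[
\lead_\beta(\Ind_\lambda c)=\sum_{g\colon\alpha\to\beta}\epsilon_g\,\lead_g c,\qquad\epsilon_g=\prod_{\chi\in F_\beta^*,\ \chi(g\lambda)<0}\chi^{\rk\TT^\chi_\CU}.
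\]
Here $g$ is regarded as a face of $\CU_\alpha$. The function $\epsilon_g$ is a non-zero multiple of $\prod_{H\not\supset gF_\alpha}\chi_H^{m_H}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:loc} to $\CP=\CU_\lambda^+$. The components $\CP_\mu$ of $\CP_{\Lambda_\beta}$ over $\CU_\beta$ are components of the stack of filtrations of $\CU_\beta$. At a split filtration in $\CP_\mu$, the stabilizer contains commuting tori $T_\alpha$ and $T_\beta$. They generate a face $\gamma$ with $F_\gamma=F_\alpha+F_\beta$, and $\gr$ maps $\CP_\mu$ to $\CU_\gamma$.

The number $\rho_\mu$ of Lemma~\ref{lem:loc} is the rank of the part of $\TT_\CU$ whose $T_\gamma$-weights are negative on $\lambda$ and non-zero on $F_\beta$. Since $\lambda$ is generic, a weight vanishes on $\lambda$ only if it vanishes on $F_\alpha$. Using $m_H^+=m_H^-$ and \eqref{eq:d} for $\gamma$, we obtain
\[
\rho_\mu=\sum_{H\not\supset F_\alpha,\ H\not\supset F_\beta}m_H=d_\alpha+d_\beta-d_\gamma .
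\]
For $c\in Q_n(\CU_\alpha)$ we have $\deg_\mu\gr^*c\leq\deg_\gamma c\leq d_\gamma-d_\alpha+(n-|\gamma|)/2$. Therefore
\[
\deg_\mu\gr^*c+\rho_\mu\leq d_\beta+\tfrac12(n-|\gamma|)\leq d_\beta+\tfrac12(n-|\beta|).
\]
This proves the first assertion.

The second inequality is strict unless $F_\alpha\subset F_\beta$. The components with $F_\alpha\subset F_\beta$ correspond to the morphisms $g\colon\alpha\to\beta$. For these, $(\CU_\beta)_{g\lambda}=\CU_\beta$, so $\CP_\mu=\CU_\beta$, and $\epsilon_\mu=\epsilon_g$. Lemma~\ref{lem:loc} now gives the formula. The last assertion follows from $m_H^+=m_H^-$.
\end{proof}

\subsection{The $\Theta$-reductive case}\label{ss:red}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\alpha\neq0$ be special, let $n=|\alpha|+2j$, and take
\[
u\in(B_\alpha\otimes\QQ[F_\alpha]_j\otimes\sgn_\alpha)^{\Aut(\alpha)}.
\]
The equivariant parameter turns $u$ into a class $\tilde u\in\rmH^*(\CU_\alpha)$. A class of cohomological degree $2j$ has degree at most $j$ along any face. So \eqref{eq:B} gives $\tilde u\in Q_n(\CU_\alpha)$, and the leading term of $\tilde u$ at the face $\mathrm{id}_\alpha$ is $u$.

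By Lemma~\ref{lem:hall}, $\Ind_\lambda\tilde u$ lies in $Q_n(\CU)$, and its leading term at $\beta$ vanishes unless there is a morphism $\alpha\to\beta$. Moreover,
\[
\lead_\alpha(\Ind_\lambda\tilde u)=\sum_{g\in\Aut(\alpha)}g\cdot(\epsilon_{\mathrm{id}}u)=|\Aut(\alpha)|\,\epsilon_{\mathrm{id}}u,
\]
because $\epsilon_{\mathrm{id}}$ is a non-zero multiple of $\kappa_\alpha$ and $\kappa_\alpha u$ is invariant.

If we order the faces by dimension, the resulting map to $G_n(\CU)$ is block triangular with invertible diagonal blocks. Hence $\CU$ is full. Since $B_0=Q_0(\CU)$ and the filtration $Q$ is exhaustive, Hall induction gives a bijection
\begin{equation}\label{eq:abs}
\bigoplus_\alpha(B_\alpha\otimes\QQ[F_\alpha]\otimes\sgn_\alpha)^{\Aut(\alpha)}\to\rmH^*(\CU).
\end{equation}

Now let $S'\subset S$ be open. Maps from $\BA^1/\Gm$ to $S$ are constant, so the restrictions of $\CU$ and of all $\bU_\beta$ over $S'$ are $\Theta$-reductive. They are therefore full or empty. By Proposition~\ref{prop:compare}, $\rmH^*(S',\Psi)$ is the bijection \eqref{eq:abs} for $f^{-1}(S')$.

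Taking $S'=S$ and $S'=S\smallsetminus\{s\}$, we find that the cofibre of $\Psi$ has zero costalk at every closed point $s$. By Verdier duality it is zero.
\end{proof}

\subsection{The $\Theta$-stratified case}\label{ss:strat}

\begin{proof}[Proof of Theorem~\ref{thm:strat}]
By \S\ref{ss:rig} and Proposition~\ref{prop:compare}, it suffices to show that every numerically symmetric $\Theta$-stratified stack $\CU$ is full. We use induction on the number of strata.

Let $\CU_\lambda^+\subset\CU$ be the closed stratum and let $\CU'$ be its complement, which is full or empty. Write the centre as $\CU_\lambda=\CU_\alpha$, with $\alpha$ special and $\lambda\in\Lambda_\alpha$ generic. The centre is $\Theta$-reductive, hence full by \S\ref{ss:red}. We may assume that $\CU_\alpha\neq\CU$.

For a face $\beta$, the preimage of $\CU_\lambda^+$ in $\CU_\beta$ is the disjoint union of the smooth closed substacks $\CP_\mu$ from the proof of Lemma~\ref{lem:hall}. We distinguish two types of faces.

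\emph{Type I: there is a morphism $g\colon\alpha\to\beta$.} The corresponding $\CP_\mu$ is all of $\CU_\beta$. So $g$ is unique, and $\CU'_\beta=\emptyset$. The special faces of this type are therefore the special faces of $\CU_\alpha$, with the same automorphism groups and the same spaces $B_\beta$. Let $G^{\mathrm I}_n\subset G_n(\CU)$ be their contribution. Since $\CU_\alpha$ is full, Lemma~\ref{lem:hall} gives
\begin{equation}\label{eq:typeI}
\lead\bigl(\Ind_\lambda Q_n(\CU_\alpha)\bigr)=G_n^{\mathrm I}.
\end{equation}

\emph{Type II: there is no such morphism.} We claim that $B_\beta\to\rmH^*(\CU'_\beta)$ is injective. Each $\CP_\mu$ retracts onto a stack $\CU_\gamma$ with $|\gamma|>|\beta|$. On $\CU_\gamma$, its normal bundle has rank $d_\gamma-d_\beta$ and non-zero $T_\gamma$-weights. A class $b$ vanishing on $\CU'_\beta$ is a sum of Gysin images of classes $b^\mu\in\rmH^*(\CP_\mu)$. By the self-intersection formula, $b_\gamma$ is the product of $b^\mu_\gamma$ and the equivariant Euler class. The top-degree part of that Euler class is a non-zero polynomial with rational coefficients. So $b^\mu\neq0$ forces $\deg_\gamma b\geq d_\gamma-d_\beta$, which contradicts \eqref{eq:B}. This proves the claim.

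For $\beta=0$, the same computation shows that the Gysin map is injective, so $\rmH^*(\CU)\to\rmH^*(\CU')$ is surjective. The claim shows that $G_n^{\mathrm I}$ is the kernel of $G_n(\CU)\to G_n(\CU')$.

Now take $y\in G_n(\CU)$. Choose $c'\in Q_n(\CU')$ whose leading term is the restriction of $y$. Extend $c'$ to a class $c$ on $\CU$; it lies in $Q_N(\CU)$ for some $N\geq n$.

If $N>n$, the leading term of $c$ restricts to zero on $\CU'$, so it lies in $G_N^{\mathrm I}$. By \eqref{eq:typeI}, we may subtract a class supported on $\CU^+_\lambda$ to arrange that $c\in Q_{N-1}(\CU)$. Repeating this, we reach $c\in Q_n(\CU)$. Then $y-\lead c\in G_n^{\mathrm I}$, and \eqref{eq:typeI} shows that $y$ is a leading term.
\end{proof}

\section{Applications and examples}

\subsection{Good moduli spaces and the perverse filtration}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
A stack with affine diagonal and a good moduli space is $\Theta$-reductive \cite[Proposition~3.21]{AHLH}, so (2) applies. The stack $\bU_\alpha$ satisfies the same hypotheses as $\CU$, with good moduli space $U_\alpha$. It therefore suffices to determine $P_0$ when the zero face is special.

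Let $S^\circ\subset S$ be the open set over which the stabilizers are finite. It has finite quotient singularities. Over it, $K_\alpha=0$ for $\alpha\neq0$, so $P_0|_{S^\circ}=\QQ_{S^\circ}$.

By \cite[Theorem~1.1]{Kin}, $f_*\QQ_\CU$ is pure. By (2), $P_0$ is a direct summand of it, so $P_0$ is a sum of shifted simple Hodge modules. We must show that the support $Z$ of each of them meets $S^\circ$.

Let $z\in Z$ be a general point and let $x$ be the closed point of $\CU$ above it. Let $G$ be the stabilizer of $x$, and let $\beta$ be the face defined by a maximal torus of $G$. By the slice theorem \cite[Theorems~1.2 and~4.12]{AHR}, $f$ is \'etale locally near $z$ isomorphic to $N/G\to N/\!\!/G$, where $N$ is the tangent space at $x$. In particular, the stalk of $f_*\QQ_\CU$ at $z$ is $\rmH^*(\rmB G)\subset\QQ[F_\beta]$.

The simple summand gives a non-zero class of some degree $i$ in this stalk. Lemma~\ref{lem:compat} for $\beta^{\mathrm{sp}}$ gives
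\[
i\leq2d_\beta-|\beta|,
\]
an inequality that is trivial when $\beta=0$.

Write $N=N^{G^\circ}\oplus N'$. As $z$ is general, the closed points over $Z$ near $z$ have stabilizers of dimension $\dim G$. So $f^{-1}(Z)$ is locally contained in the product of $N^{G^\circ}$ and the nullcone of $N'$, modulo $G$. By the Hilbert--Mumford criterion, this nullcone is a finite union of sets $G\cdot N^{\lambda>0}$ with $\lambda$ generic. If $B\subset G^\circ$ is a Borel subgroup, each such set has codimension in $N'$ at least
\[
\dim N^{\lambda<0}-\dim G/B=d_\beta .
\]
Hence the cohomology of the smooth stack $\CU$ with supports in $f^{-1}(Z)$ vanishes near $z$ in degrees below $2d_\beta$. Our summand is supported on $Z$, so $i\geq2d_\beta$. It follows that $|\beta|=0$, that is, $z\in S^\circ$.

This proves the formula for $\BPS_\alpha$. The $n$-th graded piece in (1) is now concentrated in perverse degree
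\[
\dim\CU_\alpha+|\alpha|+2j+2d_\alpha=\dim\CU+n,
\]
so $P_n$ is the stated truncation. Applying this to $\bU_\alpha$ and using \eqref{eq:LH}, we see that \eqref{eq:bpsmap} is the perverse truncation of $K_\alpha$ in degrees $\leq\dim\CU_\alpha+|\alpha|$. So the $\Aut(\alpha)$-action on $\BPS_\alpha$ is the natural one, and $\Psi$ is the PBW map of \cite{HK}.
\end{proof}

\begin{corollary}
In the situation of Theorem~\ref{thm:main}\textup{(3)}, the step of index $\dim\CU+n$ in the perverse filtration of $\rmH^*(\CU)$ is $Q_n(\CU)$. If a general closed point of $\CU$ has finite stabilizer, then, with the unshifted grading,
\[
\mathrm{IH}^*(S)=\{c\in\rmH^*(\CU)\mid\deg_\beta c<d_\beta\text{ for every face with }|\beta|=1\}.
\]
\end{corollary}

\begin{proof}
The first assertion combines Theorems~\ref{thm:main}(3) and~\ref{thm:strat}. It identifies $\mathrm{IH}^*(S)$ with $Q_0(\CU)$, which is contained in the right side.

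Conversely, let $c$ lie in the right side. Restricting to general lines in $F_\beta$ shows that $\deg_\beta c<d_\beta$ for every $\beta\neq0$. So the leading term of $c$ in $G_n(\CU)$ vanishes whenever $c\in Q_n(\CU)$ with $n\geq1$. Hence $c\in Q_0(\CU)$.
\end{proof}

\subsection{Sharpness}

\begin{example}\label{ex:nonsplit}
Let $\CU=(\BA^3\smallsetminus0)/\Gm$, with weights $(1,-1,0)$. This stack satisfies every hypothesis of \cite[Theorem~1.3]{HK} except the existence of a good moduli space. It has one non-zero face $\alpha$, with
\[
\CU_\alpha=\Gm\times\rmB\Gm,\qquad d_\alpha=1,\qquad\Aut(\alpha)=1 .
\]
The BPS cohomology of this face is $\rmH^*(\Gm)$, so its term in \eqref{eq:main} is non-zero in degree $3$. But $\rmH^3(\CU)=\rmH^3(\BA^3/\Gm)=0$. So \eqref{eq:main} fails, whatever complex is attached to the zero face. In particular, the filtration of Theorem~\ref{thm:main}(1) does not split.
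\end{example}

\begin{example}\label{ex:odd}
Let $\CU=\BA^1/\Gm$. The non-zero face has $d_\alpha=1/2$, so its term would lie in odd degrees. The cohomology of $\CU$ is non-zero in every non-negative even degree. So no bounded complex attached to the zero face gives a filtration as in Theorem~\ref{thm:main}(1).
\end{example}

\appendix

\section{A lemma on Gysin maps}

Let $e\colon\CP\to\CU$ be a proper representable morphism from a smooth connected stack, and let $\beta$ be a face of $\CU$. Let $\CP_\mu$ run over the components of $\CP_{\Lambda_\beta}$ above $\CU_\beta$. Their union is the fixed locus of the fibrewise action of $T=T_\beta$ on $\CP'=\CP\times_\CU\CU_\beta$. So they are finite in number, and the maps $e_\mu\colon\CP_\mu\to\CU_\beta$ are proper. Using the weights on $\CP_\mu$, put
\[
\epsilon_\mu=\prod_{\chi\neq0}\chi^{\rk\TT_\CU^\chi-\rk\TT_\CP^\chi},\qquad\rho_\mu=\deg\epsilon_\mu .
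\]

\begin{lemma}\label{lem:loc}
Let $c\in\rmH^*(\CP)$, and suppose that $\deg_\mu c+\rho_\mu\leq D$ for all $\mu$. Then $\deg_\beta e_*c\leq D$. The part of $(e_*c)_\beta$ of degree $D$ is
\[
\sum_\mu\epsilon_\mu\,e_{\mu,*}\bigl(c_\mu^{(D-\rho_\mu)}\bigr),
\]
where the superscript denotes the homogeneous part of that degree.
\end{lemma}

\begin{proof}
The base change of $e$ to $\rmB T\times\CU_\beta$ is $e'\colon\CP'/T\to\rmB T\times\CU_\beta$. The orientation class of $e$ pulls back to a $T$-equivariant Borel--Moore class $\theta$ on $\CP'$, and $(e_*c)_\beta=e'_*(c\cap\theta)$.

Choose a smooth atlas of $\CU_\beta$ of finite type. Replace $\RG(\CU_\beta,-)$ by the partial totalization of its \v{C}ech nerve in simplicial degrees $\leq N$, and do the same for all stacks over $\CU_\beta$. This preserves products and proper pushforwards, and it does not change cohomology in degrees $<N$. We take $N$ larger than $1$ and than the cohomological degrees occurring in the statement.

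Only finitely many algebraic spaces with $T$-action are now involved. By the localization theorem in equivariant Borel--Moore homology (see \cite{Br}), pushforward from the fixed locus becomes an isomorphism once the non-zero characters of $T$ are inverted. So $\theta$ is a sum of pushforwards of localized classes $\theta_\mu$ on the smooth stacks $\CP_\mu$, and
\[
(e_*c)_\beta=\sum_\mu e_{\mu,*}(c_\mu\theta_\mu).
\]
The class $\theta_\mu$ is homogeneous of cohomological degree $2\rho_\mu$. Hence its component in $\rmH^0(\CP_\mu)$ is a rational function of degree $\rho_\mu$ on $F_\beta$, and its other components have smaller degree on $F_\beta$. It remains to identify this function with $\epsilon_\mu$, which can be done at any point of $\CP_\mu$.

By \cite[Theorem~1.1]{AHR}, there is a smooth morphism $W/T\to\CU$, with $W$ affine, and a fixed point of $W$ mapping to the image of the chosen point in $\CU_\beta$. We may include the corresponding component of $W^T$ in the atlas. Put $W'=W\times_\CU\CP$, a smooth algebraic space with $T$-action. Let $\nu$ and $\nu'$ be the normal bundles of $W^T\subset W$ and $W'^T\subset W'$.

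Over $W^T$, the class $\theta$ is the refined pullback of $[W']$ along $W^T\subset W$. The localization formula expresses $[W']$ as the pushforward of $1/\mathrm{eu}(\nu')$ from $W'^T$. Since $W'^T$ maps into $W^T$, refined pullback multiplies this class by $\mathrm{eu}(\nu)$. So $\theta_\mu$ pulls back to $\mathrm{eu}(\nu)/\mathrm{eu}(\nu')$. The relative tangent complex of $W'\to W$ is the pullback of that of $e$, so the value of this ratio at a point is $\epsilon_\mu$.
\end{proof}

\end{document}
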